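\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\title{Binary scaling of isolated photons in nuclear collisions:\\ all-order bounds and sum rules in the color dipole formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isolated photon production in nuclear collisions is analyzed in the leading-order color dipole formalism, with the isolation cone treated exactly. We derive $N_{coll}$ scaling together with an explicit bound on its violation. The bound holds to all orders in Glauber multiple scattering, at every transverse momentum and centrality, for a class of dipole amplitudes that contains the GBW, BUW and MV models. The leading violation is computed for arbitrary anomalous dimension, and its sign can be reversed by changing the cone radius. We also obtain sum rules in which the isolation cut cancels exactly. As a consequence, the constant nuclear enhancement in the $x_T$-scaling formula based on a rescaled saturation momentum cannot come from Glauber rescattering, which gives a small power correction instead.
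\end{abstract}

\section{Introduction}
\label{intro}

Photons of large transverse momentum $p_T$ leave the matter formed in a heavy-ion collision almost without interacting, so their yield counts the hard scatterings in the event. Experiments select them by limiting the hadronic activity in a cone of radius $R$ around the photon. The PbPb yields measured by ATLAS, CMS and ALICE with $0.2\le R\le0.4$ are compatible with scaling in the number of binary collisions, $N_{coll}$ \cite{atlas,cms,alice}. Such probes are used to test the Glauber normalization of other observables \cite{dEL}, and it matters how accurate the scaling is expected to be.

A second rule, based on the number of participants $N_{part}$, is suggested by parton saturation \cite{kbml,kp}. Sampaio dos Santos, Gil da Silveira and Machado \cite{ssm} compared both rules with LHC data in the color dipole formalism, following their studies of $pA$ collisions \cite{ssm2}. They also proposed an $x_T$-scaling formula for $AA$ collisions, with $x_T=2p_T/\sqrt s$. In that analysis both scalings are inputs and no isolation cut is applied.

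In the dipole picture the photon is radiated by a quark that crosses the color field of the target \cite{kts,gjm}. Multiple scattering is known to deplete low $p_T$ and to produce a Cronin enhancement that fades at large $p_T$ \cite{kts,gjm2,bms}. Small-$x$ evolution adds leading-twist shadowing \cite{bms}. Three further works are close to ours. Duclou\'e, Lappi and M\"antysaari \cite{dlm} computed the isolated yield numerically with Balitsky--Kovchegov (BK) evolution and found that the nuclear modification barely depends on $R$. Fu et al.\ \cite{fu} obtained the complete twist-four correction to direct photons, including sub-eikonal phases. Kharzeev, Kovchegov and Tuchin \cite{kkt} derived a sum rule for the Cronin effect in gluon production. We know of no earlier bound on the sum of all rescattering corrections to the isolated yield.

In this work we prove such a bound, Eq.~(\ref{main}). We then determine the leading violation of binary scaling with its exact cone dependence, Eqs.~(\ref{Mexact}) and (\ref{asym}), and derive the cone-independent sum rules (\ref{ratio}) and (\ref{sumrule}). These results lead to Eq.~(\ref{xt}), which replaces the $x_T$-scaling formula of Ref.~\cite{ssm}. All derivations are analytic.

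Section~\ref{form} defines the yield and the class of dipole models. Section~\ref{res} contains the results, their proofs and their limitations, and Sec.~\ref{conc} collects the conclusions.

\section{Theoretical formalism}
\label{form}

As in Ref.~\cite{ssm}, the projectile $B$ supplies collinear quarks and the target $A$ enters through the dipole $S$-matrix at $x_2$, where $x_{1,2}=p_Te^{\pm y}/\sqrt s$. We take $S$ to be isotropic in the dipole size $\vec r$. It can then be written as $S=\langle J_0(kr)\rangle$, an average over the transverse momentum $\vec k$ transferred by the target. For massless quarks the yield is \cite{gjm,jmr,dlm}
\begin{equation}
\frac{dN^{AB}}{dy\,d^2p_T}=\frac{\alpha_{em}}{2\pi^2p_T^2}\int d^2b\,T_B(\vec b)\int_{x_1}^1\frac{d\alpha}{\alpha}\,[1+(1-\alpha)^2]\,F_2\!\left(\frac{x_1}{\alpha}\right)Y,
\label{yield}
\end{equation}
\begin{equation}
Y=Y[S]=\left\langle\frac{\alpha^2k^2}{(\vec p_T-\alpha\vec k)^2}\,\Theta(\Delta y^2+\Delta\phi^2-R^2)\right\rangle .
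\label{Ydef}
\end{equation}
Here $\alpha$ is the momentum fraction taken by the photon, $T_B$ is the transverse density of projectile nucleons, and $F_2$ is their structure function per nucleon. The step function is the cut of Ref.~\cite{dlm} on the distance between the photon and the outgoing quark. We assume $0<R\le0.4$ throughout and define
\begin{equation}
\xi=\frac{r^2}{4},\qquad \tau=\frac{\alpha^2}{p_T^2},\qquad \rho=(1-\alpha)R,\qquad \ell=\ln\frac1{\rho^2}>1.83 .
\end{equation}

It is convenient to regard transverse vectors as complex numbers and to set $z=\alpha k/p_T$. The quark has momentum $k-p_T$, and $\alpha(k-p_T)/[(1-\alpha)p_T]=e^{\zeta}$ with $\zeta=y_\gamma-y_q+i(\phi_q-\phi_\gamma)$. The cut therefore removes exactly the region
\begin{equation}
{\cal C}=\{z=\alpha+(1-\alpha)e^\zeta:\ |\zeta|<R\}.
\label{cone}
\end{equation}
Averaging over the azimuth gives
\begin{equation}
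Y=\langle W(\tau k^2)\rangle,\qquad
W(u)=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,\frac{u\,\mathbf 1_{z\notin{\cal C}}}{|1-z|^2}\bigg|_{z=\sqrt u\,e^{i\phi}} .
\label{W}
\end{equation}
The function $W$ is bounded. It is also continuous, because the boundary of $\cal C$ meets each circle $|z|^2=u$ in finitely many points. Since $W(0)=0$, $Y$ is linear in the amplitude $N=1-S$.

We use the two standard forms of Glauber multiple scattering. Each comes with a binary-scaled reference $Y_1$:
\begin{align}
\text{fixed nucleon positions:}\quad & S=\prod_iS_i, && Y_1=\sum_iY[S_i];\label{fixed}\\
\text{optical limit:}\quad & S=e^{-\Omega},\quad \Omega=\tfrac12T_A\sigma_{dip}, && Y_1=Y\big|_{N\to\Omega}.\label{optical}
\end{align}
In the optical limit, replacing $Y$ by $Y_1$ in Eq.~(\ref{yield}) gives $T_{AB}\,d\sigma^{NN}=N_{coll}\,dN^{NN}$, with $T_{AB}=\int d^2b\,T_AT_B$. For fixed positions it gives the sum of the yields of all nucleon pairs at their actual separations, so the geometric bias of a centrality selection \cite{lm} is part of the reference. We denote by ${\cal R}_{AB}$ the ratio of Eq.~(\ref{yield}) to this reference, both computed with the same $F_2$.

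Our main results concern superpositions of Golec-Biernat--W\"usthoff (GBW) amplitudes \cite{gbw} with different saturation scales,
\begin{equation}
S_i=\langle e^{-q_i\xi}\rangle,\qquad\text{or}\qquad
\Omega(\xi)=a\xi+\int_0^\infty\mu(dq)\,(1-e^{-q\xi}).
\label{mix}
\end{equation}
Here $q_i\ge0$ is a random variable, $a\ge0$, and $\mu$ is any positive measure for which the integral is finite. We call these models Gaussian mixtures. They include the three models in the form used in Ref.~\cite{ssm}:
\begin{itemize}
\item For GBW, $\mu$ is a point mass at $Q_s^2$.
\item For the Boer--Utermann--Wessels (BUW) model \cite{buw}, $\gamma_{\rm eff}\in(0,1]$ does not depend on $r$, and $\exp[-(Q_s^2\xi)^{\gamma_{\rm eff}}]$ is the Laplace transform of a probability distribution \cite{feller}.
\item The $r^2$ limit of IPSAT \cite{ipsat} is the term $a\xi$.
\end{itemize}
They also include the McLerran--Venugopalan (MV) form \cite{mv} $\Omega\propto\xi\ln(c_0+c_1/\sqrt\xi)$, with $c_0\ge1$ and $c_1>0$, which is the initial condition in Ref.~\cite{dlm}. This follows from
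\[
\xi\ln\Big(1+\frac c{\sqrt\xi}\Big)=\int_0^\infty\frac{dt}{\pi}\,\frac{\xi}{t+\xi}\arctan\frac{c}{\sqrt t},\qquad
\frac{\xi}{t+\xi}=\int_0^\infty dq\,te^{-tq}(1-e^{-q\xi}).
\]

For a single Gaussian, $S=e^{-q\xi}$, the variable $k^2$ is exponentially distributed with mean $q$, and $Y=h(\tau q)$. The function $h$ and its departure from additivity are
\begin{equation}
h(v)=\int_0^\infty\frac{du}{v}\,e^{-u/v}\,W(u),\qquad D(v,w)=h(v+w)-h(v)-h(w).
\label{hD}
\end{equation}
For fixed positions, $Y=\langle h(\tau\sum_iq_i)\rangle$ with independent $q_i$. In the optical limit, $Y_1=a\tau+\int\mu(dq)\,h(\tau q)$.

To treat the optical exponential we use a standard fact \cite{ssv,sato}. For $\Omega$ of the form (\ref{mix}) there is a nondecreasing L\'evy process $q_t$ with $q_0=0$ and $\langle e^{-q_t\xi}\rangle=e^{-t\Omega(\xi)}$. For bounded $f$ with two bounded continuous derivatives it satisfies
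\begin{equation}
\frac{d}{dt}\langle f(q_t)\rangle=\Big\langle af'(q_t)+\int\mu(dq)\,[f(q_t+q)-f(q_t)]\Big\rangle .
\label{dynkin}
\end{equation}
We show below that $h$ has this regularity and that $h'(0)=1$. Hence
\begin{equation}
Y-Y_1=\int_0^1dt\,\Big\langle a\tau\,[h'(\tau q_t)-1]+\int\mu(dq)\,D(\tau q_t,\tau q)\Big\rangle .
\label{exact}
\end{equation}
This identity contains all orders of rescattering.

\section{Results and discussions}
\label{res}

Our main result is the following. \emph{For every Gaussian mixture, in either Glauber form, and for all $p_T>0$, $0<\alpha<1$ and $0<R\le0.4$,}
\begin{equation}
\boxed{\ |Y-Y_1|\le7\,(1+\ell)\,Y_1^2\ }
\qquad\text{\emph{and hence}}\qquad
|{\cal R}_{AB}-1|\le7\,\overline{(1+\ell)\,Y_1}\,.
\label{main}
\end{equation}
The bar is the average over $\alpha$, $\vec b$ and the nucleon configurations of a centrality class, weighted with the binary-scaled yield. The single-scattering term thus controls the sum of all rescattering corrections, with a constant that is independent of the dipole model, the nucleus and the energy. The proof has three steps: we bound $W$, then $D$, and then sum over the scatterings.

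The first step is to show that, with $d_0=5\rho/4\le1/2$,
\begin{equation}
\frac{u}{1+u}\le W(u)\le\frac{u}{\max(|1-u|,d_0)},\qquad
W(u)=\frac{u}{|1-u|}\quad\text{for }|\ln u|\ge2R .
\label{Wbound}
\end{equation}
Put $\Delta=|1-\sqrt u|$ and $\theta=\Delta/(1+\sqrt u)$. Direct integration gives
\begin{equation}
\int_{\phi_0}^\pi\frac{d\phi}{\pi}\,\frac1{|1-\sqrt u\,e^{i\phi}|^2}=\frac{2}{\pi|1-u|}\arctan\Big(\theta\cot\frac{\phi_0}2\Big).
\label{angle}
\end{equation}
Taking $\phi_0=0$ shows that $W\le u/|1-u|$, with equality if the circle misses $\cal C$. The set $\{e^\zeta:|\zeta|<R\}$ is convex, since ${\rm Re}\,(1+\zeta f''/f')={\rm Re}\,(1+\zeta)>0$ for $f=e^\zeta$. It contains the point 1 and therefore contains $\cal C$. So $\cal C$ lies in the region $|\phi|<R$, $|\ln u|<2R$. This proves the equality in Eq.~(\ref{Wbound}), and with it the lower bound for $|\ln u|\ge2R$.

For $|\ln u|<2R$ we have $\theta\le\tanh(R/2)\le\tan(R/2)$ and $(1+u)/|1-u|\ge1/(2\theta)$. We use Eq.~(\ref{angle}) with $\phi_0=R$, and $\arctan t\ge\pi t/4$ on $[0,1]$. The result is $(1+u)W/u\ge\frac14\cot(R/2)>1$.

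For the upper bound, note that $\cal C$ contains the disc $|z-1|<\rho_0=(1-\alpha)(1-e^{-R})$, and that
\[
\rho_0(2-\rho_0)\ge(1-\alpha)(1-e^{-2R})\ge d_0 .
\]
If $\Delta\ge\rho_0$, then $|1-u|\ge\rho_0(2-\rho_0)\ge d_0$ and nothing more is needed. If $\Delta<\rho_0$, the disc removes $|\phi|<\phi_0$, where $4\sqrt u\sin^2(\phi_0/2)=\rho_0^2-\Delta^2$. Then $\theta\cot(\phi_0/2)\le\Delta/(\rho_0^2-\Delta^2)^{1/2}$, so the arctangent is at most $\arcsin(\Delta/\rho_0)\le\pi\Delta/(2\rho_0)$. It follows that $W/u\le1/[\rho_0(1+\sqrt u)]\le1/d_0$, which completes Eq.~(\ref{Wbound}).

The second step is to show that
\begin{equation}
h(v)\ge m(v)\equiv\frac{v}{1+2v},\qquad |D(v,w)|\le14\,(1+\ell)\,m(v)\,m(w).
\label{Dbound}
\end{equation}
Equation~(\ref{Wbound}) gives $h\ge v\int_0^\infty d\omega\,\omega e^{-\omega}/(1+v\omega)$. The first inequality then follows from Jensen's inequality, since the weight $\omega e^{-\omega}$ has mean 2.

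For the second inequality we split off the collinear peak. Write $W=W_a+W_b$ with $W_a=\min(W,\,u+2u^2,\,2u,\,2)$, and correspondingly $h=h_a+h_b$. Differentiating Eq.~(\ref{hD}) and setting $u=v\omega$,
\begin{equation}
h_a'=\int_0^\infty d\omega\,\frac{W_a}{u}\,\omega(\omega-1)e^{-\omega},\qquad
h_a''=\int_0^\infty d\omega\,\frac{W_a-u}{u^2}\,\omega^2(\omega^2-4\omega+2)e^{-\omega}.
\label{ha}
\end{equation}
Here $0\le W_a/u\le2$ and $-1\le(W_a-u)/u^2\le2$. The modulus of the first weight has integral $6/e-1$. The second weight has the primitive $-(\omega^4+2\omega^2+4\omega+4)e^{-\omega}$ and changes sign at $2\pm\sqrt2$. Its positive and negative parts have integrals below $5.841$ and $1.841$. This gives the first row of Table~\ref{tab}.

The formulas (\ref{ha}) also hold for the full $W$, for which $(W-u)/u^2$ is bounded and tends to 1 as $u\to0$. By dominated convergence, $h$ has two bounded continuous derivatives on $[0,\infty)$, with $h(0)=0$, $h'(0)=1$ and $h''(0)=4$.

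\begin{table}[t]
\centering
\caption{Bounds on the two parts of $h$, valid for all $v\ge0$, with $J=\ell-1.38$.}
\label{tab}
\begin{tabular}{c|c|c|c}
\hline
$f$ & range of $f$ & $\sup f'-\inf f'$ & range of $f''$\\ \hline
$h_a$ & $[0,\ 2]$ & $\le2.42$ & $[-9.53,\ 13.53]$\\
$h_b$ & $[0,\ 0.37J]$ & $\le1.01J$ & $[-2.34J,\ 7.58J]$\\ \hline
\end{tabular}
\end{table}

By Eq.~(\ref{Wbound}), the peak $W_b$ vanishes outside $[1/2,2]$. Inside this interval $0\le W_b\le uE-2\min(u,1)$, where $E=1/\max(|1-u|,d_0)$. The integrals $I_n=\int_{1/2}^2du\,E\,u^{-n}$ obey
\begin{align*}
I_0&=2-\ln(2d_0^2)<\ell+0.87,\\
I_1&=I_0-2+\ln(1-d_0^2)+\frac1{d_0}\ln\frac{1+d_0}{1-d_0}\le I_0,\\
I_2&\le2I_1-I_0+\int_{1/2}^2du\,\frac{|1-u|}{u^2}\le I_0+\frac12 .
\end{align*}
The second line follows by expanding in $d_0^2$, and the third from $u^{-2}=2u^{-1}-1+(1-u)^2u^{-2}$. The integral of $2\min(u,1)\,u^{-n}$ over $[1/2,2]$ is $1+2\ln2$ for $n=1,2$ and $11/4$ for $n=3$. Therefore
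\[
\int du\,W_b\,u^{-n}\le I_0-\tfrac94\le J\equiv\ell-1.38,\qquad n=1,2,3 .
\]
Now $h_b$, $h_b'$ and $h_b''$ are the integrals of $W_b/u$, $W_b/u^2$ and $W_b/u^3$ against, respectively,
\[
\omega e^{-\omega},\qquad\omega^2(\omega-1)e^{-\omega},\qquad\omega^3(\omega^2-4\omega+2)e^{-\omega},\qquad\omega=u/v .
\]
The extrema of these functions lie at $\omega=1$, at $2\pm\sqrt2$, and at the roots $0.416$, $2.294$, $6.290$ of $\omega^3-9\omega^2+18\omega-6$. Their ranges are contained in $[0,0.37]$, $[-0.08,0.93]$ and $[-2.34,7.58]$. This gives the second row of Table~\ref{tab}.

To combine these estimates we write
\[
\frac{D(v,w)}{m(v)m(w)}=\frac D{vw}+\frac{2D}v+\frac{2D}w+4D .
\]
The ratio $D/(vw)$ is an average of $h''$. Both $|D|/v$ and $|D|/w$ are at most $\sup h'-\inf h'$. Finally, $-2\sup h\le D\le\sup h$. The table then yields
\[
-(35.21+9.34J)\le\frac{D(v,w)}{m(v)m(w)}\le31.21+13.10J .
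\]
Since $J>0.45$, both ends are smaller in modulus than $33.32+14J=14(1+\ell)$. This proves Eq.~(\ref{Dbound}).

The third step uses the subadditivity $m(v+w)\le m(v)+m(w)$. For fixed positions, with $v_i=\tau q_i$,
\[
\Big|h\Big(\sum_iv_i\Big)-\sum_ih(v_i)\Big|=\Big|\sum_jD\Big(\sum_{i<j}v_i,\,v_j\Big)\Big|\le14(1+\ell)\sum_{i<j}h(v_i)h(v_j).
\]
Averaging over the independent $v_i$ turns the last sum into $\sum_{i<j}Y[S_i]Y[S_j]\le Y_1^2/2$.

In the optical limit, Eq.~(\ref{dynkin}) applied to $m(\tau q)$ gives $\langle m(\tau q_t)\rangle\le tY_1$, because $m'\le1$, $m$ is subadditive and $m\le h$. Also $h'(v)-1=\lim_{w\to0}D(v,w)/w$. The integrand of Eq.~(\ref{exact}) is therefore at most $14(1+\ell)\,t\,Y_1^2$ in modulus. Integration over $t$ completes the proof of Eq.~(\ref{main}).

\medskip
Binary scaling itself, without the explicit rate, needs less than Eq.~(\ref{mix}). It is enough that each $S_i$ in Eq.~(\ref{fixed}) has a nonnegative Fourier transform, which is the condition for a positive gluon distribution \cite{gp}. \emph{For every $\epsilon>0$ there is a constant $C(\epsilon,\alpha,R)$ such that all these models satisfy}
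\begin{equation}
|Y-Y_1|\le\epsilon\,Y_1+C\,Y_1^2 .
\label{general}
\end{equation}
Thus $Y/Y_1\to1$ as $Y_1\to0$, uniformly in the model and in the number of nucleons.

To prove this, let $z_i$ be the independent isotropic momentum transfers in the variable $z$. Choose a smooth function $F(z)$ that equals $W(|z|^2)$ outside a compact annulus and obeys $|F-W|\le\frac\epsilon4(1-e^{-|z|^2})$. The function $1-e^{-|z|^2}$ is a positive superposition of terms $1-\cos\vec k\cdot\vec r$, and $1-\prod_iS_i\le\sum_i(1-S_i)$. Moreover $1-e^{-u}\le\min(u,1)\le2W(u)$. Replacing $W$ by $F$ therefore changes each of $Y$ and $Y_1$ by at most $\epsilon Y_1/2$.

Define $L_iF(z)=\langle F(z+z_i)\rangle-F(z)$. Isotropy removes the linear Taylor term, so $\|L_iF\|_\infty\le c\,\|F\|_{C^2}\,Y[S_i]$ with an absolute constant $c$. The operators $L_i$ commute with derivatives, each $1+L_i$ is a contraction, and
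\[
\prod_i(1+L_i)-1-\sum_iL_i=\sum_{i<j}L_iL_j\prod_{n<i}(1+L_n).
\]
Applied to $F$ at $z=0$, the right side is bounded by a constant times $\|F\|_{C^4}Y_1^2$. This proves Eq.~(\ref{general}).

\medskip
We turn to the exact dependence on the cone. For $0<{\rm Re}\,\beta<1$ define
\begin{equation}
M(\beta)=\int_0^\infty\frac{du\,W(u)}{u^{1+\beta}}=\int_{z\notin\cal C}\frac{d^2z}{\pi}\frac{|z|^{-2\beta}}{|1-z|^2},\qquad
H(\beta)=\frac{\beta\,\Gamma(1+\beta)}{\Gamma(1-\beta)}\,M(\beta).
\end{equation}
One has $\int_0^\infty d\xi\,\xi^{-1-\beta}[1-J_0(2k\sqrt\xi)]=k^{2\beta}\,\Gamma(1-\beta)/[\beta\Gamma(1+\beta)]$. Exchanging the order of integration in Eq.~(\ref{W}) then gives
\begin{equation}
\int_0^\infty\frac{d\tau}{\tau^{1+\beta}}\,Y(\tau)=H(\beta)\int_0^\infty\frac{d\xi}{\xi^{1+\beta}}\,N(\xi).
\label{mellin}
\end{equation}
This needs only absolute convergence of $\langle k^{2\beta}\rangle$. Neither the Glauber form nor Fourier positivity is used.

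The function $M$ can be computed for finite $R$:
\begin{equation}
M(\beta)=\chi(\beta)+\ell-\sum_{n\ge1}\frac{g_n^2}{n}R^{2n},\qquad
G(\zeta)\equiv\frac{\zeta\,[\alpha+(1-\alpha)e^\zeta]^{-\beta}}{1-e^{-\zeta}}=\sum_{n\ge0}g_n\zeta^n .
\label{Mexact}
\end{equation}
Here $\chi(\beta)=2\psi(1)-\psi(\beta)-\psi(1-\beta)$ is the BFKL characteristic function \cite{bfkl}, $g_0=1$ and $g_1=\frac12-(1-\alpha)\beta$. The term $\ell$ is the familiar collinear logarithm of cone isolation \cite{cfgp}.

To derive Eq.~(\ref{Mexact}), take $\beta$ real and compare $R$ with a smaller radius $R'$. In the variable $\zeta$ of Eq.~(\ref{cone}),
\[
M_{R'}-M_R=\int_{R'<|\zeta|<R}\frac{d^2\zeta}{\pi}\frac{|G|^2}{|\zeta|^2}=\ln\frac{R^2}{R'^2}+\sum_{n\ge1}\frac{g_n^2}n\,(R^{2n}-R'^{2n}),
\]
since $G$ is analytic for $|\zeta|<\pi$. As $R'\to0$, the smaller cone may be replaced by the disc $|z-1|<\rho'=(1-\alpha)R'$ with a vanishing error. We split $|z|^{-2\beta}$ into $\Theta(2-|z|^2)$ and a remainder. The first part contributes exactly $\ln(1/\rho'^2)$, because $z=1$ divides every chord of $|z|^2=2$ through it into segments whose product is 1. The remainder is integrable at $z=1$, and its contribution tends to
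\[
\int_0^\infty du\,\frac{u^{-\beta}-\Theta(2-u)}{|1-u|}=\chi(\beta).
\]
This proves Eq.~(\ref{Mexact}).

The series in Eq.~(\ref{Mexact}) is entire in $\beta$, by Cauchy's estimate on $|\zeta|=1$, so the formula continues $M$ to ${\rm Re}\,\beta>0$. Since $W=\sum_{n\ge1}u^n$ near $u=0$, the continuation has poles $1/(n-\beta)$ and is bounded away from them on closed vertical strips in this half-plane. Hence $H$ is analytic there, grows at most polynomially on such strips, and has $H(1)=1$ and $H(2)=-4$.

\medskip
We can now find the leading violation of binary scaling. \emph{Consider an optical Gaussian mixture with anomalous dimension $\gamma\in(0,1]$, meaning that $\Omega(\eta\xi)/\Omega(\xi)\to\eta^\gamma$ as $\xi\to0$ for every $\eta>0$. As $p_T\to\infty$ at fixed $x_2$, $\alpha$, $R$ and $T_A$,}
\begin{equation}
Y_1=[H(\gamma)+o(1)]\,\Omega(\tau),\qquad
\frac{Y}{Y_1}-1=[c(\gamma)+o(1)]\,Y_1,\qquad c(\gamma)=-\frac{H(2\gamma)}{2H(\gamma)^2}.
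\label{asym}
\end{equation}
The hypothesis allows logarithmic factors, such as the one in the MV model.

We first show that the limits depend on the model only through $\gamma$. Let $\varphi(v)=1-e^{-v}$. To any function $\Phi$ of the same form as $\Omega$ in Eq.~(\ref{mix}) we attach a probability measure $n_\Phi$ in the variable $v=\tau q$. It has mass $a\tau/\Phi(\tau)$ at $v=0$ and equals $\varphi(v)\mu(dq)/\Phi(\tau)$ elsewhere. Its Laplace transform is
\[
\int e^{-\eta v}\,dn_\Phi=\frac{\Phi((1+\eta)\tau)-\Phi(\eta\tau)}{\Phi(\tau)} .
\]
For $\Phi=\Omega$, and for $\Phi=N_t\equiv1-e^{-t\Omega}$ with $t>0$, this tends to $(1+\eta)^\gamma-\eta^\gamma$ as $\tau\to0$. By the continuity theorem for Laplace transforms \cite{feller}, these measures converge weakly to one probability measure fixed by $\gamma$. The definition of $Y_1$ and Eq.~(\ref{exact}) read
\[
\frac{Y_1}{\Omega(\tau)}=\int\frac h\varphi\,dn_\Omega,\qquad
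\frac{Y-Y_1}{\Omega(\tau)^2}=\int_0^1dt\,\frac{N_t(\tau)}{\Omega(\tau)}\iint\frac{D(v,w)}{\varphi(v)\varphi(w)}\,dn_{N_t}(v)\,dn_\Omega(w).
\]
Both integrands extend continuously to zero arguments, because $h$ is twice continuously differentiable. They are bounded, by Table~\ref{tab}, Eq.~(\ref{Dbound}) and $m\le\varphi$. Also $N_t/\Omega\le t$ and $N_t/\Omega\to t$. So both ratios converge, and the limits are common to all models with the same $\gamma$.

It remains to evaluate the limits for $\Omega=\xi^\gamma$. Inverting Eq.~(\ref{mellin}) along a line $0<{\rm Re}\,\beta<\gamma$ gives
\[
Y=-\int\frac{d\beta}{2\pi i\,\gamma}\,H(\beta)\,\Gamma(-\beta/\gamma)\,\tau^\beta
=H(\gamma)\,\tau^\gamma-\tfrac12H(2\gamma)\,\tau^{2\gamma}+O(\tau^{3\gamma}).
\]
The contour can be moved to the right because $\Gamma(-\beta/\gamma)$ decays exponentially in the imaginary direction. The first term is exactly $Y_1$, by scaling. This proves Eq.~(\ref{asym}).

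For $\gamma=1$ we get $c=2$ for every cone. This is the twist-four enhancement, of relative order $\alpha^2Q_s^2/p_T^2$, familiar from Refs.~\cite{kts,fu}. It shows that the power of $Y_1$ in Eq.~(\ref{main}) is optimal. The factor $\ell$ is needed as well: for $\Omega=a\xi$ and $a\tau=1$ one has $Y_1=1$, while the collinear pole gives $Y=h(1)=\ell/e+O(1)$ as $R\to0$. We do not claim that the constant 7 is optimal.

For $\gamma<1$ the cone enters the leading correction. If $\gamma\le1/2$, then $H(2\gamma)>0$ and the yield is suppressed. If $1/2<\gamma<1$, then $\Gamma(1-2\gamma)<0$, so $c$ has the sign of $M(2\gamma)$. By Eq.~(\ref{Mexact}), a sufficiently narrow cone gives an enhancement. For example, take $\gamma=0.63$ and $\alpha=1/2$, where $\chi(1.26)\simeq-3.67$. Then $M\simeq-0.46$ for $R=0.4$ and $M\simeq+0.93$ for $R=0.2$. The asymptotic correction has opposite signs for these two cones.

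\medskip
In moments of the spectrum, by contrast, the cone drops out. We integrate over $p_T$ at fixed $x_1$ and $x_2$, which means at fixed $x_T$ and $y$. Let $N_A$ be any nuclear amplitude, and keep $Y_1$ as defined by $\Omega=T_A\sigma_{dip}/2$. For every $0<\beta<1$ at which Eq.~(\ref{mellin}) applies to both,
\begin{equation}
{\cal R}^{(\beta)}\equiv\frac{\int dp_T^2\,p_T^{2\beta-2}\,Y}{\int dp_T^2\,p_T^{2\beta-2}\,Y_1}
=\frac{\int dr\,r^{-1-2\beta}\,N_A}{\int dr\,r^{-1-2\beta}\,\Omega}\,.
\label{ratio}
\end{equation}
This ratio depends on neither $R$ nor $\alpha$. It is an exact counterpart of the weak cone dependence found numerically in Ref.~\cite{dlm}.

In the optical model $N_A\le\Omega$, so ${\cal R}^{(\beta)}\le1$. The inequality survives BK evolution with a nonnegative regulated kernel wherever $\nu=\sigma_0T_A/2\ge1$. To see this, take $\sigma_{dip}=\sigma_0(1-S_p)$ and the initial condition $S_A=S_p^\nu$ of Ref.~\cite{dlm}. The evolved $S$-matrix is the average, over Mueller's dipole cascade, of the product of the initial $S$-matrices \cite{bk}. Let $X\in[0,1]$ be this product for the proton. Then $1-X^\nu\le\nu(1-X)$, and averaging gives $N_A\le\Omega$ at every rapidity.

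The endpoint $\beta=1$ gives an absolute sum rule. \emph{For an optical Gaussian mixture with $\sigma_{dip}$ bounded and $\sigma_{dip}=O(r^{2\gamma})$ for some $\gamma\in(1/2,1]$,}
\begin{equation}
\int_0^\infty dp_T^2\,(Y-Y_1)=-8\alpha^2\int_0^\infty\frac{dr}{r^3}\,\big(e^{-\Omega}-1+\Omega\big)<0 .
\label{sumrule}
\end{equation}
Indeed, subtract the two versions of Eq.~(\ref{mellin}) for $0<{\rm Re}\,\beta<\gamma$. Since $h/\varphi$ is bounded, $Y_1=O(\Omega)$, and Eq.~(\ref{main}) shows that $Y-Y_1$ is bounded and $O(\tau^{2\gamma})$. Both sides are therefore analytic for $0<{\rm Re}\,\beta<2\gamma$, and we may set $\beta=1$, where $H=1$.

For gluons in the quasi-classical approximation the analogous integral vanishes \cite{kkt}. For isolated photons the depletion always outweighs the enhancement, by an amount that is the same for every cone.

\medskip
The scope of these results is that of Eqs.~(\ref{yield}) and (\ref{Ydef}): leading order, eikonal scattering, massless quarks, a dilute projectile, and $x_2$ independent of $\vec k$. Equations~(\ref{main}), (\ref{general}), (\ref{asym}) and (\ref{sumrule}) also assume independent scattering on the nucleons. They do not limit leading-twist modifications of the parton densities \cite{bms,jonas}, isospin effects or thermal radiation. Among our results only Eq.~(\ref{ratio}) and its inequality constrain a BK-evolved nucleus. For $x_2\gtrsim10^{-2}$ the sub-eikonal terms of Ref.~\cite{fu} become relevant, as they do for any eikonal calculation.

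With this in mind we return to $x_T$ scaling. For the GBW model, with $v=\tau Q_s^2$, one has exactly
\[
Y=e^{-\nu}\sum_{n\ge0}\frac{\nu^n}{n!}\,h(nv),\qquad Y_1=\nu\,h(v).
\]
The splitting $W=W_a+W_b$ gives $|h(v)-v-2v^2|\le{\rm const}\,(1+\ell)\,v^3$ for all $v$, and $\ell$ is integrable in $\alpha$. Inserting this in Eq.~(\ref{yield}),
\begin{equation}
\frac{dN^{AB}}{dy\,d^2p_T}=T_{AB}\,\frac{d\sigma^{NN}}{dy\,d^2p_T}\left[1+\sigma_0T_{\rm eff}\,\frac{f_4}{f_2}\,\frac{Q_s^2}{p_T^2}+O\Big(\frac{Q_s^4}{p_T^4}\Big)\right],
\label{xt}
\end{equation}
where
\[
T_{\rm eff}=\frac{\int d^2b\,T_BT_A^2}{T_{AB}},\qquad
f_n=\int_{x_1}^1d\alpha\,\alpha^{n-1}[1+(1-\alpha)^2]\,F_2\Big(\frac{x_1}{\alpha}\Big).
\]
At leading power $d\sigma^{NN}/dy\,d^2p_T=\alpha_{em}\sigma_0Q_s^2f_2/(4\pi^2p_T^4)$, with $Q_s^2=(2x_0e^y/x_T)^\lambda$~GeV$^2$. At fixed $x_T$, the centrality dependence beyond $T_{AB}$ thus falls as $1/s$.

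As an illustration, take uniform Pb nuclei of radius $R_A=1.12A^{1/3}$~fm, for which $T_A(0)=2.26$~fm$^{-2}$. Then $T_{\rm eff}=\frac45T_A(0)$ in head-on collisions and $\frac34T_A(0)$ in minimum bias. We use the GBW parameters quoted in Ref.~\cite{ssm}: $\sigma_0=27.32$~mb, $x_0=0.42\times10^{-4}$ and $\lambda=0.248$. At $\sqrt s=2.76$~TeV, $y=0$ and $p_T=20$~GeV they give $Q_s^2=0.28$~GeV$^2$. Since $f_4\le f_2$, the correction displayed in Eq.~(\ref{xt}) is below $0.35\%$. At the center of the target, for $\alpha=1/2$ and $R=0.4$, one has $Y_1\simeq5.4\times10^{-4}$. Equation~(\ref{main}) then limits the full correction to $1.6\%$ in every Gaussian mixture with this value of $Y_1$.

The corresponding formula of Ref.~\cite{ssm} rests on the rescaling of Ref.~\cite{asw}, in which $Q_s^2$ is multiplied by $Z^{1/\delta}$ and the cross section by $A/Z$. Here $Z=AR_p^2/R_A^2$, $\pi R_p^2=1.55$~fm$^2$ and $\delta=0.79$. Relative to binary scaling, each nucleus then contributes a factor $Z^{1/\delta-1}$ that does not decrease with $p_T$. For Pb this factor is $1.25$, giving $1.57$ in PbPb.

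The projectile factor is an assumption on $F_2$, which our results do not test. The target factor cannot arise from Glauber rescattering in any Fourier-positive model, by Eq.~(\ref{general}). The rescaling also gives ${\cal R}^{(\beta)}=Z^{\beta/\delta-1}$ after integration over $\vec b$. This exceeds 1 for $\beta>\delta$, which Eq.~(\ref{ratio}) forbids whenever $N_A\le\Omega$. It should therefore not be extrapolated to the color transparency region. Its $N_{part}$ version presumably follows the centrality dependence of the data because $N_{part}^{1/\delta}\simeq N_{part}^{1.27}$ resembles the geometric relation $N_{coll}\propto N_{part}^{4/3}$.

\section{Summary}
\label{conc}

We have derived $N_{coll}$ scaling for isolated photons within the color dipole formalism. For every superposition of Gaussian dipole amplitudes, the relative effect of all Glauber rescatterings is at most $7(1+\ell)Y_1$, for any momentum and any configuration of nucleons. The power of $Y_1$ and the logarithm of the cone size are both optimal. Fourier positivity alone is enough for the scaling to hold in the limit of small $Y_1$.

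The leading violation is determined by the anomalous dimension through the BFKL characteristic function and an explicit function of the cone radius. Nuclear ratios of $p_T$ moments do not depend on the cone, and the integrated deviation from binary scaling is negative and cone independent.

For GBW amplitudes, the constant target enhancement in the earlier $x_T$-scaling formula is replaced by a power correction of a few per mille at $p_T=20$~GeV. Within this formalism, a deviation from binary scaling larger than Eq.~(\ref{main}) allows requires a mechanism other than independent rescattering, such as modified nuclear parton densities.

\end{document}
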